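\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Universal stabilization of unstable periodic orbits in five dimensions
and the exact range of the Schmelcher--Diakonos method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The method of Schmelcher and Diakonos for the detection of unstable periodic orbits rests on a
conjecture: every nonsingular real $N\times N$ matrix becomes stable after multiplication by a
suitable signed permutation matrix. We prove this conjecture for $N=5$. The lower dimensions follow
at once, and a single reflection violates it for every $N\ge6$, so that it holds if and only if
$N\le5$. The proof is constructive and needs no computer. Among the 3840 transformations available
in five dimensions, either the one which maximizes a certain determinant or one of ten neighbours
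of it stabilizes the orbit.
\end{abstract}

\maketitle

\section{Introduction}

Unstable periodic orbits carry much of the quantitative information on a chaotic system.
Dimensions, entropies and Lyapunov exponents can be expanded in terms of them \cite{Cvi}. Such
expansions need all cycles up to a given length. If a detection scheme is blind to some type of
cycle, the resulting error cannot be removed by using more starting points.

Schmelcher and Diakonos \cite{SD1,SD2} proposed to turn the cycles into attracting ones, without
moving them, by means of a fixed set of linear transformations. In $N$ dimensions this set is the
group ${\cal C}_N$ of the $2^NN!$ signed permutation matrices, which have a single nonzero entry
$\pm1$ in each row and column. They worked out the case $N=2$ and asserted that ${\cal C}_N$
suffices in every dimension. Their general argument yields only a matrix which depends on the orbit
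to be found.

The two dimensional transformations were later classified in ref.~\cite{Pin}, and
ref.~\cite{DL} combined them with a much faster iteration. Crofts and Davidchack \cite{CD1} stated
the sufficiency of ${\cal C}_N$ as a conjecture, verified for $N\le2$ and unproved beyond. They also
related it to the polar decomposition, and they constructed smaller sets from information on the
system at hand \cite{CD1,CD2}. In adaptive control it is known that some finite universal set exists
for every $N$ \cite{Mar}, but this says nothing about ${\cal C}_N$. The case $N=3$ can be deduced
from ref.~\cite{CD1} and the fact that two cubes are never misoriented by more than about
$63^\circ$ \cite{Mac}. We know of no published proof or disproof for any $N\ge4$.

Our aim is to prove the conjecture in five dimensions. This is the decisive case, since the lower
dimensions follow from it and the higher ones are excluded by a short example. We maximize a
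determinant over ${\cal C}_5$ and translate the maximality into inequalities for a Cayley
transform. Such a maximization over diagonal sign matrices has been used by O'Dorney \cite{ODo} to
bound the entries of a Cayley transform, and our first two inequalities describe for $N=3$ the
cubic fundamental zone of crystallography \cite{Fra}. In five dimensions our inequalities do not
by themselves imply stability. The new step is to show that whenever the maximizer fails, a rotation
by $90^\circ$ in one coordinate plane repairs it.

Section II contains the precise statement, its reduction to $N=5$, and the inequalities and
identities on which the proof is based. In section III we use them to settle the five dimensional
case. Section IV gives a summary and some consequences.

\section{Theoretical framework}

Let $\vec f$ be a smooth $N$-dimensional map, or an iterate of one, so that a fixed point (FP) may
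represent a cycle of any period. Let $T_U$ be the stability matrix of a FP. We call the FP
non-degenerate if $G=T_U-1$ is nonsingular; diagonalizability is not assumed. The transformed
systems of refs.~\cite{SD1,SD2} are
\begin{equation}
\vec z_{i+1}=\vec z_i+\lambda C\,[\vec f(\vec z_i)-\vec z_i],\qquad C\in{\cal C}_N,\quad\lambda>0 .
\label{map}
\end{equation}
They have the same FP as $\vec f$, with stability matrix $1+\lambda CG$. We say that $C$
stabilizes the FP if all eigenvalues of $CG$ have negative real parts. In that case the FP attracts
for all small $\lambda$. Otherwise a non-degenerate FP is unstable for every $\lambda>0$. Our result
is the following.

\medskip
\noindent{\bf Theorem.} {\it For $N=5$, and hence for all $N\le5$, every non-degenerate FP is
stabilized by some $C\in{\cal C}_N$. For every $N\ge6$ this statement is false.}
\medskip

We begin by removing the dependence on the expansion rates. Call an orthogonal matrix $A$
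{\it acute} if all its eigenvalues have positive real parts or, equivalently, if $A+A^T$ is positive
definite. Write $-G=QH$ with $Q$ orthogonal and $H$ symmetric and positive definite. If
$CQH\xi=\mu\xi$ with $\xi\ne0$, then
\begin{equation}
(H\xi)^*\,CQ\,(H\xi)=\mu\;\xi^*H\xi .
\label{polar}
\end{equation}
Hence $C$ stabilizes the FP whenever $CQ$ is acute. This is Corollary 3.2 of ref.~\cite{CD1}. Since
$H=1$ is allowed, the conjecture in dimension $N$ is equivalent to the statement that for every
orthogonal $Q$ some $CQ$ is acute.

This statement passes from $N+1$ to $N$. Indeed, an acute matrix has a positive diagonal. If
$C(Q\oplus1)$ is acute, we therefore have $C=C'\oplus1$, and $C'Q$ is acute.

It fails for $N\ge6$. Take $Q=1-2\vec u\vec u^{\,T}$ with $\vec u=(1,\dots,1)/\sqrt N$ and suppose
that $CQ$ is acute. Then $\det C=-1$, so $C$ has the eigenvalue $-1$. Moreover $C+C^T$ is positive
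definite on the hyperplane orthogonal to $\vec u$, so all other eigenvalues of $C$ have positive
real parts. The eigenvalues of a signed cycle of length $L$ are equally spaced on the unit circle.
The cycle of $C$ which carries $-1$ thus has $L\le3$. Its unit eigenvector $\vec g$ has $L$
nonzero entries $\pm1/\sqrt L$, and
\[
\vec g\cdot CQ\vec g=2(\vec u\cdot\vec g)^2-1\le 2L/N-1\le0 ,
\]
a contradiction. The choice $T_U=1-Q/2$ realizes this example as a saddle with one unstable
direction.

From now on $N=5$. Given $Q$, choose $C_0\in{\cal C}_5$ such that $\det(1+C_0Q)$ is maximal, and put
$A=C_0Q$. The average of $\det(1+CQ)$ over the diagonal sign matrices $C$ equals one, so the maximum
is positive. We can therefore write
\[
A=(1+B)(1-B)^{-1}
\]
with the real antisymmetric Cayley transform $B=(A-1)(A+1)^{-1}=(b_{ij})$. Let $0,\pm it,\pm i\tau$
be the eigenvalues of $B$, with $t\ge\tau\ge0$. Then $A$ is acute exactly if $t<1$. We put
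$x_{ij}=|b_{ij}|$ and denote by $v_l$ the Pfaffian of the $4\times4$ matrix obtained from $B$ by
deleting row and column $l$. The characteristic polynomial of $B$ gives
\begin{equation}
\begin{gathered}
M:=\sum_{i<j}x_{ij}^2=t^2+\tau^2,\qquad \Pi:=\sum_l v_l^2=t^2\tau^2,\\
V:=1-M+\Pi=(1-t^2)(1-\tau^2).
\end{gathered}
\label{inv}
\end{equation}

It is convenient to regard the indices as vertices and the $x_{ij}$ as the edges of a complete
graph. A quadruple of vertices has three pairs of opposite edges, and each of its four triangles
contains one edge of each pair. We fix signs $\sigma_{ij}=-\sigma_{ji}=\pm1$ with
$b_{ij}=\sigma_{ij}x_{ij}$, choosing them arbitrarily where $x_{ij}=0$. Conjugation by a signed
permutation preserves the maximality of $A$. We may therefore relabel the vertices, and we may
{\it switch} a vertex, i.e.\ reverse all signs attached to it.

A set $I$ of vertices will be called {\it transitive} if relabelling and switching lead to
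$\sigma_{ij}=1$ for all $i<j$ in $I$. Pairs and triples are always transitive. The quadruple
$\{1,2,3,4\}$, and likewise any other, will be called {\it cyclic} if
\begin{equation}
\sigma_{12}\sigma_{34}=\sigma_{31}\sigma_{24}=\sigma_{23}\sigma_{14},
\label{cyc}
\end{equation}
which means that the three terms of its Pfaffian carry the same sign. This property is invariant
under relabelling and switching, and it fails for transitive quadruples. Conversely, a quadruple which
is not cyclic is transitive. After switching to $\sigma_{14}=\sigma_{24}=\sigma_{34}=1$, the signs
$\sigma_{12},\sigma_{23},\sigma_{31}$ are not all equal, and so the relation $\sigma_{ij}=1$ is a
linear order.

We now derive the consequences of maximality. For a transitive set $I$ of $k\le4$ vertices let
$\varepsilon$ have the entries $\sigma_{ij}$ for distinct $i,j\in I$ and zeros elsewhere, and put
$E_I=(1+\varepsilon)(1-\varepsilon)^{-1}$. Consider the $I\times I$ blocks in the normal form
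$\sigma_{ij}=1$, $i<j$. The first row of $1+\varepsilon$ is the last row of $1-\varepsilon$, and for
$i>1$ row $i$ of $1+\varepsilon$ is minus row $i-1$ of $1-\varepsilon$. Hence $E_I\in{\cal C}_5$ is
a signed $k$-cycle. We have $\det E_I=1$ and $\det(1-\varepsilon)=2^{k-1}$, and
\begin{equation}
\begin{aligned}
A+E_I&=2(1-\varepsilon)^{-1}(1-\varepsilon B)(1-B)^{-1},\\
A-E_I&=2(1-\varepsilon)^{-1}(B-\varepsilon)(1-B)^{-1}.
\end{aligned}
\label{AE}
\end{equation}
The inequality $\det(1+E_I^{-1}A)\le\det(1+A)$ thus becomes $\det(1-\varepsilon B)\le2^{k-1}$. This
determinant involves only the $I\times I$ block of $B$, and for antisymmetric $4\times4$ matrices
\[
\det(1-\varepsilon B)=\Big(1+\sum_{i<j}\varepsilon_{ij}b_{ij}+\Pf\varepsilon\,\Pf B\Big)^2 .
\]
To check this identity, use an orthogonal conjugation to reduce to the case in which only
$\varepsilon_{12},\varepsilon_{34}$ are nonzero above the diagonal. For invertible $\varepsilon$ it
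is then the expansion of $[\Pf\varepsilon\,\Pf(B-\varepsilon^{-1})]^2$, and the general case follows
by continuity.

For $k=2$ and $k=3$ we obtain
\begin{equation}
x_{ij}\le\eta:=\sqrt2-1,\qquad x_{ij}+x_{jl}+x_{li}\le1 .
\label{zone}
\end{equation}
For a transitive quadruple in normal form, with $S$ the sum of its six edges, we obtain
\begin{equation}
S+v\le\sqrt8-1<1.8285,\qquad v=x_{12}x_{34}+x_{14}x_{23}-x_{13}x_{24}.
\label{four}
\end{equation}

We shall often use an elementary consequence of convexity. If $k$ numbers $y_a\in[0,\eta]$ have sum at
most $s$, where $(k-1)\eta\le s\le k\eta$, then
\begin{equation}
\sum_a y_a^2\le(k-1)\eta^2+[s-(k-1)\eta]^2 .
\label{sq}
\end{equation}
The relevant constants are
\[
\eta=0.414213\ldots,\quad \delta:=1-2\eta=\eta^2=0.171572\ldots,\quad
\zeta:=2\eta^2+\delta^2=0.37258\ldots
\]
By eqs.~(\ref{zone},\ref{sq}) the squared edges of a triangle add up to at most $\zeta$. Summing over
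triangles, those of a quadruple add up to at most $2\zeta$, and $M\le10\zeta/3<1.242$. If $A$ is
not acute, then $t\ge1$ and $\tau^2\le M-1<1$, so that
\begin{equation}
M\ge1,\qquad V\le0,\qquad \Pi\le M-1<0.242 .
\label{bad}
\end{equation}

The inequalities (\ref{zone},\ref{four}) do not exclude this possibility. They hold if
$b_{k4}=b_{k5}=1/\sqrt6$ for $k=1,2,3$ and the other edges vanish, and then $t=1$. We therefore turn
to the ten neighbours $E_{ij}^{-1}A$, where $E_{ij}=E_{\{i,j\}}$ is a rotation by $90^\circ$ in the
$(i,j)$ plane. It is enough to treat the pair $\{4,5\}$ with $\sigma_{45}=1$. We introduce
\begin{equation}
\begin{gathered}
m=b_{45}\ge0,\quad \vec p=(b_{14},b_{24},b_{34}),\quad \vec q=(b_{15},b_{25},b_{35}),\quad
\vec r=(b_{23},b_{31},b_{12}),\\
\Gamma=|\vec p|^2+|\vec q|^2,\qquad \Delta=(\vec p\cdot\vec r)^2+(\vec q\cdot\vec r)^2,\qquad
\vec P=m\vec r-\vec p\times\vec q .
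\end{gathered}
\label{pqr}
\end{equation}
Then $v_k^2=P_k^2$ for $k\le3$ and $v_4^2+v_5^2=\Delta$, so that $M=m^2+\Gamma+|\vec r|^2$ and
$\Pi=\Delta+|\vec P|^2$.

By eq.~(\ref{AE}) the Cayley transform of $A'=E_{45}^{-1}A$ is
$B'=(1+\varepsilon)^{-1}(B-\varepsilon)(1-\varepsilon B)^{-1}(1+\varepsilon)$. The matrix
$1-\varepsilon B$ is block triangular with diagonal blocks $1$ and $1+m$, and multiplying out gives
\[
m'=\frac{m-1}{1+m},\qquad \vec p\,'=\frac{\vec p-\vec q}{1+m},\qquad
\vec q\,'=\frac{\vec p+\vec q}{1+m},\qquad \vec r\,'=\vec r-\frac{\vec p\times\vec q}{1+m}.
\]
It follows that $(1+m)\vec r\,'=\vec P+\vec r$ and $(1+m)\vec P'=\vec P-\vec r$, and hence
\[
(1+m)^2M'=(1-m)^2+2\Gamma+|\vec P+\vec r|^2,\qquad (1+m)^2\Pi'=2\Delta+|\vec P-\vec r|^2 .
\]
Consequently $(1+m)^2V'=2W_{45}$ with $W_{45}=2m-\Gamma-2\vec r\cdot\vec P+\Delta$. For an arbitrary
pair this quantity reads
\begin{equation}
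W_{ij}=2x_{ij}-\sum_{k\ne i,j}(x_{ik}^2+x_{jk}^2)-\frac{\partial\Pi}{\partial x_{ij}}+v_i^2+v_j^2 ,
\label{W}
\end{equation}
where $\Pi$ is regarded as a polynomial in the ten edges with the signs held fixed.

{\it If $A$ is not acute and $W_{ij}>0$, then $E_{ij}^{-1}A$ is acute.} To see this for the pair
$\{4,5\}$, note that by eq.~(\ref{bad})
\[
0<W_{45}-V=(1+m)^2-2+2|\vec r|^2-|\vec P+\vec r|^2 ,
\]
so that $(1+m)^2>2-2\zeta>1.25$. On the other hand $(1+m)^2\Pi'\le2\Pi+2|\vec r|^2<1.23$. Thus
$\Pi'<1$ and $\tau'<1$. Since $V'>0$, eq.~(\ref{inv}) yields $t'<1$.

\section{Application to five dimensional systems}

We now prove that {\it $A$ or one of the ten matrices $E_{ij}^{-1}A$ is acute}, which completes the
proof of the theorem. Suppose the contrary. By section II we then have
\begin{equation}
t\ge1,\qquad W_{ij}\le0\quad\text{for all } i<j ,
\label{contra}
\end{equation}
together with eqs.~(\ref{zone},\ref{four},\ref{bad}). We distinguish two cases according to the signs
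of $B$. All decimal bounds below are rounded in the safe direction.

\medskip
\noindent{\bf (a) All five quadruples are transitive.}

For a triangle with edges $y_1,y_2,y_3$ put $s=y_1+y_2+y_3$ and $c=\sum_a y_a^2(s-y_a)$. Let $Z$ be
the sum of $c$ over all ten triangles, and let $D_l=\sum_{j\ne l}x_{lj}$. Since $\Pi$ is homogeneous
of degree four, eq.~(\ref{W}) gives
\[
0\ge\sum_{i<j}x_{ij}W_{ij}+2V=2-Z-\sum_l(2-D_l)\,v_l^2 .
\]
Here $\eta D_l\ge\sum_{j\ne l}x_{lj}^2\ge M-2\zeta\ge1-2\zeta$, so $D_l>0.6$. Let $Z_l$ be the sum of
$c$ over the four triangles which avoid $l$. Then $\sum_lZ_l=2Z$, and we obtain
$\sum_l(Z_l+2.8\,v_l^2)\ge4$. We reach a contradiction by showing that each of the five quadruples
obeys
\begin{equation}
F:=Z_l+2.8\,v_l^2<0.8 .
\label{F}
\end{equation}

First we bound $c$ in terms of $s$. With $y_a=s/3+u_a$ we have $c=2s^3/9-3u_1u_2u_3$. The last term
contributes positively only if two of the $u_a$, say $u_1$ and $u_2$, are positive. Its
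contribution is then $3u_1u_2(u_1+u_2)\le\frac34(u_1+u_2)^3$. Since $u_1+u_2\le s/3$ and
$u_1+u_2\le2(\eta-s/3)$, we find
\[
c\le s^3/4,\qquad c\le 2s^3/9+6(\eta-s/3)^3 .
\]
Call a triangle {\it light} if $s<0.66$. Then
\begin{equation}
c\le\begin{cases}0.11\,s&\text{if the triangle is light,}\\
0.45\,s-0.2246\ \le\ 0.11\,s+0.1154&\text{otherwise.}\end{cases}
\label{c}
\end{equation}
For the second line we use the first cubic on $[0.66,2\eta]$ and the second on $[2\eta,1]$. Both are
convex. At $s=0.66,\ 2\eta,\ 1$ their values are below $0.0719,\ 0.1422,\ 0.2254$, while those of the
linear function are at least $0.0724,\ 0.1481,\ 0.2254$.

Next we fix a quadruple, with $S$ and $v=\pm v_l$ as in eq.~(\ref{four}), and show that
\begin{equation}
S\le2+2.8\,v .
\label{Slow}
\end{equation}
Name the pairs of opposite edges $y_a,y_a'$ in such a way that $y_1,y_2,y_3$ form a triangle and
$v=y_1y_1'+y_2y_2'-y_3y_3'$. Put $Y_a=y_a+y_a'$, $d_a=y_a-y_a'$ and $w=2-S$. The four triangle
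inequalities (\ref{zone}) say that $|d_1+d_2|\le w-d_3$ and $|d_1-d_2|\le w+d_3$. Hence $w\ge0$ and
$d_1^2+d_2^2\le w^2+d_3^2$, so that
\[
4v\ge Y_1^2+Y_2^2-Y_3^2-w^2\ge\tfrac12(2-w-Y_3)^2-Y_3^2-w^2 .
\]
For $w\le\frac12$ we use $Y_3\le2\eta$ and $(1-\eta)^2=2\eta^2$ and get
$4v\ge-(2-2\eta+w/2)\,w\ge-1.422\,w$. For $w>\frac12$ we have $2.8\,v\ge-2.8\,\eta^2>-\frac12$. In
both cases $2.8\,v\ge-w$, which is eq.~(\ref{Slow}).

We also have $-0.172<-\eta^2\le v\le2\eta^2<0.344$. Each triangle contains one of $y_1,y_1'$ and
one of $y_2,y_2'$, so $v\le\eta s$ for each of the four triangles. In particular $v<0.274$ if one
of them is light. Let $k$ be the number of light triangles. The four values of $s$ add up to $2S$,
and eq.~(\ref{c}) yields
\begin{align*}
k=0:&\quad Z_l\le0.9\,S-0.8984, \tag{i}\\
k=1:&\quad Z_l\le0.22\,S+0.3462, \tag{ii}\\
k=1,\ v\ge0:&\quad Z_l\le0.9\,S-0.6738-0.34\,s_0\le0.9\,S-0.6738-0.82\,v, \tag{iii}\\
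k\ge2:&\quad Z_l\le0.22\,S+0.2308, \tag{iv}
\end{align*}
where $s_0\ge v/\eta$ belongs to the light triangle. Eliminating $S$ by eq.~(\ref{four}) or
eq.~(\ref{Slow}) gives the bounds of table~\ref{tab}, which cover all possible $k$ and $v$. Each
bound is convex in $v$ and is below $0.8$ at both ends of its interval. This proves eq.~(\ref{F}) and
excludes case (a).

\begin{table}[ht]
\caption{Upper bounds for $F$ in eq.~(\ref{F}). The last column gives their values at the two ends of
the interval, rounded up.}
\label{tab}
\begin{tabular}{c|c|c|c|c}
\hline\hline
$k$ & interval for $v$ & derived from & bound for $F$ & end values\\ \hline
$0$ & $[-0.172,-0.045]$ & (i), (\ref{Slow}) & $0.9016+2.52v+2.8v^2$ & $0.551,\ 0.794$\\
$0$ & $[-0.045,0.344]$ & (i), (\ref{four}) & $0.7473-0.9v+2.8v^2$ & $0.794,\ 0.770$\\
$1$ & $[-0.172,-0.045]$ & (ii), (\ref{Slow}) & $0.7862+0.616v+2.8v^2$ & $0.764,\ 0.765$\\
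$1$ & $[-0.045,0.16]$ & (ii), (\ref{four}) & $0.7485-0.22v+2.8v^2$ & $0.765,\ 0.785$\\
$1$ & $[0.16,0.274]$ & (iii), (\ref{four}) & $0.9719-1.72v+2.8v^2$ & $0.769,\ 0.711$\\
$\ge2$ & $[-0.172,0.274]$ & (iv), (\ref{four}) & $0.6331-0.22v+2.8v^2$ & $0.754,\ 0.784$\\
\hline\hline
\end{tabular}
\end{table}

\medskip
\noindent{\bf (b) Some quadruple is cyclic.}

Let it be $\{1,2,3,4\}$, and switch its vertices so that $\sigma_{k5}=1$ for $k\le4$. The relation
$\sigma_{ij}=1$ is not a linear order on this quadruple, so we can label its vertices such that
$\sigma_{12}=\sigma_{23}=\sigma_{31}=1$. By eq.~(\ref{cyc}) the signs
$\sigma_{14},\sigma_{24},\sigma_{34}$ agree, and we make them positive by switching the vertex 4 if
necessary. If now $\sigma_{45}=-1$ we exchange the labels 4 and 5. In the notation (\ref{pqr}), $m$
and all components of $\vec p,\vec q,\vec r$ are then nonnegative, and both $\{1,2,3,4\}$ and
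$\{1,2,3,5\}$ are cyclic.

We add the six quantities (\ref{W}) which belong to the edges $p_k$ and $q_k$. With $\vec e=(1,1,1)$
we get
\begin{align*}
\sum_{k=1}^3(W_{k4}+W_{k5})={}&2\,\vec e\cdot(\vec p+\vec q)-3\Gamma-4|\vec r|^2-6m^2\\
&+\big[3\Delta-2(\vec e\cdot\vec r)(\vec p\cdot\vec r+\vec q\cdot\vec r)\big]
+\big[2|\vec P|^2-2\vec P\cdot(\vec e\times(\vec p-\vec q))\big].
\end{align*}
On completing squares, the first bracket is at least
$-\frac23(\vec e\cdot\vec r)^2\ge-2|\vec r|^2$. The second is at least
$-\frac12|\vec e\times(\vec p-\vec q)|^2\ge-\frac32|\vec p-\vec q|^2$. Our assumption (\ref{contra})
therefore implies
\begin{equation}
\sum_k(2p_k-3p_k^2)+\sum_k(2q_k-3q_k^2)-6|\vec r|^2-6m^2-\tfrac32|\vec p-\vec q|^2\le0 .
\label{cut}
\end{equation}
We shall show that $t\ge1$ forces all $p_k$ and $q_k$ to lie close enough to $\eta$ for
eq.~(\ref{cut}) to be violated.

To this end consider the $4\times4$ block of $B$ on a cyclic quadruple. Let its eigenvalues be
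$\pm it_0,\pm i\tau_0$ with $t_0\ge\tau_0\ge0$, and put $h=t_0^2$. Call a vertex of the quadruple
{\it heavy} if its three edges within the quadruple add up to more than $1.154$ while each of the
other three edges is smaller than $0.26$. We claim that
\begin{equation}
h\le0.538,\qquad\text{and}\qquad h\le\tfrac12\ \text{ unless there is a heavy vertex.}
\label{h}
\end{equation}
For the proof let $y_a\ge y_a'$ be the edges of the $a$-th opposite pair, and put $s=y_1+y_2+y_3$. We
have $t_0^2+\tau_0^2=|\vec y|^2+|\vec y\,'|^2$ and, the quadruple being cyclic,
$t_0\tau_0=\vec y\cdot\vec y\,'$. If $y_a'\le\kappa y_a$ for all $a$, with $0\le\kappa\le1$, then
$|\vec y\,'|^2\le\kappa t_0\tau_0\le\tau_0^2+\kappa^2t_0^2/4$, and hence
\[
h\le\frac{|\vec y|^2}{1-\kappa^2/4}.
\]
For $s\le1$ we take $\kappa=1$ and get $h\le4\zeta/3<\frac12$. For $s>1$ the edges $y_a$ cannot form a
triangle, so they meet in a vertex. Each $y_a'$ then forms a triangle with the two edges $y_b$,
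$b\ne a$. Therefore
\[
y_a'\le y_a-(s-1)\le(\rho/\eta)\,y_a\le\rho,\qquad \rho:=1+\eta-s\in[\delta,\eta].
\]
We take $\kappa=\rho/\eta$ and apply eq.~(\ref{sq}). This shows that $h\le h_0$ as soon as
\[
2\eta^2+(1-\eta-\rho)^2+h_0\,\rho^2/(4\eta^2)\le h_0 .
\]
The left side is convex in $\rho$. For $h_0=0.538$ it is below $0.5378$ at $\rho=\delta$ and below
$0.508$ at $\rho=\eta$. For $h_0=\frac12$ it is below $0.499$ at both $\rho=0.26$ and $\rho=\eta$.
Finally, if $\rho<0.26$ the common vertex of the $y_a$ is heavy. This proves eq.~(\ref{h}).

Let $h_p$ and $h_q$ be the values of $h$ for $\{1,2,3,4\}$ and $\{1,2,3,5\}$. For either block, Cauchy's
interlacing theorem applied to the Hermitian matrix $iB$ gives $\tau\ge\tau_0$, and so
$t^2\le M-\tau_0^2$. Thus
\begin{equation}
1\le h_p+|\vec q|^2+m^2,\qquad 1\le h_q+|\vec p|^2+m^2 .
\label{border}
\end{equation}
In particular, by eq.~(\ref{h}),
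\begin{equation}
\min(|\vec p|^2,|\vec q|^2)+m^2\ge0.462 .
\label{min}
\end{equation}

This implies $m<\frac13$. Suppose that $\frac13\le m\le\eta$, and put $\beta=(1-m)/2$ and
$D=\eta-\beta$, so that $0<D<2\beta$. We have $p_k+q_k\le2\beta$. To bound the minimum in
eq.~(\ref{min}) from above we may increase these numbers within $[0,\eta]$ until $p_k=\beta+d_k$ and
$q_k=\beta-d_k$, with $|d_k|\le D$. Two of the $d_k$, say $d_1$ and $d_2$, satisfy $d_1d_2\ge0$. With
$d=d_1+d_2+d_3$ we then have $d_1^2+d_2^2\le D|d_1+d_2|\le D(|d|+D)$. The minimum is therefore at most
\[
3\beta^2+\sum_kd_k^2-2\beta|d|\le3\beta^2+2D^2 .
\]
But $m^2+3\beta^2+2D^2$ is convex in $m$ and below $0.459$ at both $m=\frac13$ and $m=\eta$. This
contradicts eq.~(\ref{min}).

Hence $m<\frac13$, and eq.~(\ref{min}) gives $|\vec p|^2,|\vec q|^2>0.35$. A heavy vertex among $1,2,3$
in either quadruple would make $|\vec p|^2$ or $|\vec q|^2$ smaller than $\eta^2+2(0.26)^2<0.31$. So only
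the vertices 4 and 5 can be heavy. We put $a_k=\eta-p_k\ge0$ and $a_k'=\eta-q_k\ge0$. Since
eq.~(\ref{cut}) and the inequalities used below are symmetric in $\vec p$ and $\vec q$, we may exchange
their roles. We claim that, possibly after this exchange,
\begin{equation}
m<0.27,\qquad \sum_ka_k<0.2,\qquad \sum_ka_k'<0.125 .
\label{loc}
\end{equation}

If both $h_p$ and $h_q$ exceed $\frac12$, the vertices 4 and 5 are heavy. Both sums are then below
$3\eta-1.154<0.09$, and $3m\le3-\vec e\cdot(\vec p+\vec q)<0.7$, as required. Otherwise we may assume
$h_p\le\frac12$. Then $|\vec q|^2+m^2\ge\frac12$ by eq.~(\ref{border}), and with eq.~(\ref{min}) we get
$\Gamma+2m^2\ge0.962$. For $0.27\le m\le\frac13$, however, eq.~(\ref{sq}) applied to $p_k+q_k\le1-m$
gives
\[
\Gamma+2m^2\le3\eta^2+3(1-\eta-m)^2+2m^2<0.960 ,
\]
again by convexity and evaluation at the two ends. Therefore $m<0.27$, $|\vec p|^2>0.3891$ and
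$|\vec q|^2>0.4271$. Since $2\eta^2+(\eta-0.2)^2<0.3891$ and $2\eta^2+(\eta-0.125)^2<0.4271$, the two
remaining bounds in eq.~(\ref{loc}) follow from eq.~(\ref{sq}).

We can now estimate each term of eq.~(\ref{cut}). The concave function $2x-3x^2$ exceeds $0.29$ on
$[\eta-0.2,\eta]$ and exceeds $0.313$ on $[\eta-0.125,\eta]$. Furthermore
\[
|\vec p-\vec q|^2\le\sum_k(a_k^2+a_k'^2)<0.2^2+0.125^2<0.056 .
\]
For $\{j,k,l\}=\{1,2,3\}$ the triangle $\{k,l,5\}$ gives $r_j\le\delta+a_k'+a_l'$. The sum of the
squares of these three bounds is convex in $(a_1',a_2',a_3')$, so it is largest at a corner of the
simplex $a_k'\ge0$, $\sum_ka_k'\le0.125$. Hence $|\vec r|^2\le2(\delta+0.125)^2+\delta^2<0.2054$. The left
side of eq.~(\ref{cut}) is thus larger than
\[
3(0.29)+3(0.313)-6(0.2054)-6(0.27)^2-\tfrac32(0.056)=0.0552>0 .
\]
This contradiction excludes case (b), and the theorem is proved.

\medskip
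The stability obtained in this way is uniform. The smallest eigenvalue of $(CQ+Q^TC^T)/2$, maximized
over $C\in{\cal C}_5$, is a continuous and positive function of $Q$ on a compact group. It therefore
has a minimum $\gamma>0$. For the best $C$, eq.~(\ref{polar}) shows that every eigenvalue $\mu$ of $-CG$
satisfies $\operatorname{Re}\mu\ge\gamma|\mu|$. Consequently $|1-\lambda\mu|<1$ for
\[
0<\lambda<2\gamma/\|G\| ,
\]
where $\|G\|$ is the operator norm. The admissible step in eq.~(\ref{map}) is thus controlled by the
norm of $G$ alone, however close $G$ is to a singular matrix.

\section{Conclusions}

We have shown that the signed permutation matrices stabilize every non-degenerate periodic orbit of a
five dimensional map, whatever its period and its number of unstable directions, and that five is the
largest dimension with this property. A stabilizing matrix is always found among the maximizer $C_0$ of
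$\det(1+CQ)$ and its ten neighbours $E_{ij}^{-1}C_0$. In geometrical terms, every orthogonal $N\times N$
matrix lies at a distance smaller than $\sqrt2$, in the operator norm, from some signed permutation
matrix if and only if $N\le5$. If all non-degenerate FP are admitted, none of the transformations can
be omitted: $G=-C^{-1}$ is stabilized by $C$ alone, because the identity is the only acute element of
${\cal C}_N$.

Through a Poincar\'e section the result covers the non-degenerate cycles of flows in up to six
dimensions. It applies equally to the regular roots of any smooth system of $N\le5$ equations in $N$
unknowns. It is a statement on local stability, and a complete search still needs a starting point in
each basin of attraction. We have not determined the value of $\gamma$, which would give an explicit
rule for the step size.

\end{document}
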